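\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\OO}{{\cal O}}
\newcommand{\DD}{{\cal D}}
\newcommand{\RR}{{\cal R}}
\newcommand{\TT}{{\cal T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\centerline{\Large On the Late Coefficients of the Long Time Expansion}
\centerline{\Large for the Separated Nonlinear Schr\"odinger Equation}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $u_{n,k}$ be the coefficient of $t^{-n}\ln^k4t$ in the long time expansion for the separated nonlinear Schr\"odinger equation. Kapaev and Korepin found its large $n$ behavior when $2n-k$ is fixed. For analytic data, we extend their result to a whole sector of the $(n,k)$-plane and bound all the coefficients. For a class of data, we obtain the asymptotics in every interior direction except one, across which its form changes. For compactly supported initial data of the defocusing equation, we find the asymptotics at the opposite edge $k=\OO(\ln n)$. It shows that the expansion diverges and disproves the conjectured law $u_{n,0}\sim c^n\Gamma(\frac n2+d)$.
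\end{abstract}

MSC 35C20, 35Q55, 37K15, 41A60

\section{Introduction}

The separated Nonlinear Schr\"odinger equation (sNLS) is the system
\begin{equation}\label{NLS}
-i\partial_tg_+=\tfrac12\partial_x^2g_++4g_+^2g_-,\qquad
i\partial_tg_-=\tfrac12\partial_x^2g_-+4g_-^2g_+.
\end{equation}
Its reductions $g_-=\bar g_+$ and $g_-=-\bar g_+$ are the focusing and the defocusing NLS equations. The unreduced system governs correlation functions of one-dimensional quantum gases, see \cite{IIKV,KK}. Put $\lambda=-x/2t$. Any pair of smooth functions $u_0(\lambda)$, $v_0(\lambda)$ generates a formal solution
\begin{equation}\label{exp}
\begin{aligned}
g_+&=e^{i\frac{x^2}{2t}-(\frac12+i\nu)\ln4t}\sum_{n=0}^\infty\sum_{k=0}^{2n}u_{n,k}(\lambda)\frac{\ln^k4t}{t^n},\\
g_-&=e^{-i\frac{x^2}{2t}-(\frac12-i\nu)\ln4t}\sum_{n=0}^\infty\sum_{k=0}^{2n}v_{n,k}(\lambda)\frac{\ln^k4t}{t^n},
\end{aligned}
\end{equation}
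where $u_{0,0}=u_0$, $v_{0,0}=v_0$ and $\nu=-u_0v_0$.

Series of this kind go back to H.~Segur and M.~Ablowitz \cite{SA}. The leading term was related to the spectral data by V.~Zakharov and S.~Manakov \cite{ZM} and, for sNLS, by A.~Its, A.~Izergin, V.~Korepin and G.~Varzugin \cite{IIKV}. P.~Deift and X.~Zhou \cite{DZ} justified the whole series for Schwartz solutions of the defocusing equation. Expansions of any finite order were later obtained without integrability by H.~Lindblad and A.~Soffer \cite{LS} and by J.~Jendrej and T.~Salvi \cite{JS}. These results concern a fixed number of terms.

The behavior of the coefficients for large $n$ was studied by A.~Kapaev and V.~Korepin \cite{KK}. They computed $u_{n,2n}$ and $u_{n,2n-1}$, and showed that, for fixed $j$,
\begin{equation}\label{KKresult}
u_{n,2n-j}=u_0\,p_{j,2j}\,\frac{(i\nu'^2/8)^{n-2j}}{(n-2j)!}\bigl(1+\OO(n^{-1})\bigr),
\end{equation}
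with constants $p_{j,2j}$ defined by a nonlinear recurrence. They left the other directions of the $(n,k)$-plane open and conjectured that $u_{n,0}\sim c^n\Gamma(\frac n2+d)$. We know of no later work on these questions. The closest results are those of A.~Its and A.~Kapaev \cite{IK,K}, who extracted the late coefficients of power series solutions of Painlev\'e equations from Riemann-Hilbert problems.

We take up both questions for analytic $u_0$, $v_0$. Write $[w^j]f$ for the $j$th Taylor coefficient of $f$, and put
\begin{equation}\label{L}
\Delta(w)=\nu(\lambda+w)-\nu(\lambda),\qquad
L_{n,k}=\frac{(2n)!}{(8i)^nn!}\,\frac{(-i)^k}{k!}\,[w^{2n}]\Delta(w)^k .
\end{equation}
We label a direction $k/n$ by the saddle point $r$ of the last factor,
\begin{equation}\label{saddle}
r\Delta'(r)/\Delta(r)=2n/k .
\end{equation}
If $\nu'\nu''\ne0$ at $\lambda$, then uniformly in a sector $0\le 2n-k\le\eta n$,
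\begin{equation}\label{upper}
\frac{u_{n,k}}{L_{n,k}}=u_0(\lambda+r)\Bigl(1-\frac{r\Delta''(r)}{\Delta'(r)}\Bigr)^{-i\nu(\lambda+r)}+\OO\Bigl(\frac1n\Bigr),
\end{equation}
see Proposition~\ref{P1}. Proposition~\ref{P2} bounds $u_{n,k}$ for all $0\le k\le2n$.

Suppose that $\nu$ is real and $\Delta$ has positive Taylor coefficients. Then this bound has the exact exponential rate, and (\ref{upper}) persists as long as $r$ stays below the root $w_c$ of $\Delta'(w)=w\Delta''(w)$. For $r>w_c$ it is replaced by
\begin{equation}\label{lower}
\begin{gathered}
\frac{u_{n,k}}{L_{n,k}}={\cal A}+\OO\Bigl(\frac{\ln^5n}{\sqrt n}\Bigr),\\
{\cal A}=u_0(\lambda+r)\,\frac{\bigl(2n(1-\beta_r/r)^2\bigr)^{i\nu(\lambda+r)}}{\Gamma(1+i\nu(\lambda+r))}
\exp\Bigl(-2i\int_{\beta_r}^r\frac{\Delta(r)-\Delta(w)}{r-w}\,dw\Bigr),
\end{gathered}
\end{equation}
where $\beta_r\in(0,w_c)$ solves $\beta_r/\Delta'(\beta_r)=r/\Delta'(r)$, see Proposition~\ref{P3}.

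Finally, take any nonzero smooth compactly supported initial datum of the defocusing equation. For all $\lambda$ outside a discrete set, Proposition~\ref{P4} gives
\begin{equation}\label{edge}
u_{n,0}\sim C_w\,\frac{\Gamma(n+\frac12)}{(2iw^2)^n}\,\frac{(2n)^{\alpha_n+i\nu_w-1}}{\Gamma(\alpha_n)},\qquad
\alpha_n={\rm const}-\frac{ip}{2\pi}\ln2n,
\end{equation}
and the corresponding formula for $k=\OO(\ln n)$. Here $\lambda+w$ is the resonance nearest to $\lambda$ or its complex conjugate, $p$ is its multiplicity, all the constants are explicit, and $C_w\ne0$. Thus the conjecture of \cite{KK} fails.

We state the results for $u_{n,k}$. Those for $v_{n,k}$ follow from the symmetry $(g_+,g_-)\mapsto(\bar g_-,\bar g_+)$ of (\ref{NLS}).

\section{Generating functions and a formal Riemann-Hilbert problem}

From now on, $u_0(\mu)$ and $v_0(\mu)$ are holomorphic for $|\mu-\lambda|<R$. The letters $C$, $c$ stand for positive constants which may change from line to line.

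We treat $\zeta=\ln4t$ as an independent variable, so that the derivatives in (\ref{NLS}) become $\DD_x=\partial_x$ and $\DD_t=\partial_t+t^{-1}\partial_\zeta$. Let $F_n(\zeta)=\sum_ku_{n,k}\zeta^k$ and $G_n(\zeta)=\sum_kv_{n,k}\zeta^k$. For $n\ge1$, equation (\ref{NLS}) gives
$$
\partial_\zeta\binom{F_n}{G_n}=\left[n+i\begin{pmatrix}-\nu&u_0^2\\-v_0^2&\nu\end{pmatrix}\right]\binom{F_n}{G_n}+\text{terms with smaller indices}.
$$
The matrix added to $n$ is nilpotent, so there is at most one polynomial solution. Hence $u_0$ and $v_0$ determine the formal solution uniquely among series in $t^{-1}$ with coefficients polynomial in $\zeta$.

Put $s=-\zeta/t$ and $\varphi(w)=s\Delta(w)-2w^2$. Define $\beta(s)$, $S(s)$, $J(s)$ and $h(z)=h(z;s)$ by
\begin{equation}\label{phase}
\begin{gathered}
4\beta=s\Delta'(\beta),\quad\beta(0)=0,\qquad S=\varphi(\beta),\qquad J=1-\tfrac14s\Delta''(\beta),\\
\varphi(\beta+z)=S-2Jz^2\bigl(1-h(z)\bigr).
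\end{gathered}
\end{equation}
Then $S'(s)=\Delta(\beta)$ and
\begin{equation}\label{Sh}
S=\frac{\nu'^2}8s^2+\frac{\nu'^2\nu''}{32}s^3+\dots,\qquad
h(z)=\frac s{2J}\sum_{j\ge3}\frac{\Delta^{(j)}(\beta)}{j!}z^{j-2}.
\end{equation}
We call a disc $|s|\le\tau$ {\it admissible\/} if $\beta$ is holomorphic near it, with $|\beta|<R$ and $J\ne0$. Small discs are admissible. Powers of $J$ are fixed by $\ln J(0)=0$.

For $s$ in an admissible disc, put $\mu_0=\lambda+\beta$, $\mu=\mu_0+z$ and
$$
\chi=-\int_{\mu_0}^\mu\frac{\nu(\mu)-\nu(w)}{\mu-w}\,dw,\qquad
\tilde u=\frac{u_0}{\Gamma(1+i\nu)},\qquad\tilde v=\frac{v_0}{\Gamma(1-i\nu)} .
$$
We introduce three functions of $z$ and $y>0$,
\begin{equation}\label{f}
\begin{gathered}
f_0=e^{-y(1-h(z))},\\
f_+=\tilde u(\mu)\Bigl(\frac{2y}J\Bigr)^{i\nu(\mu)}e^{2i\chi}f_0,\qquad
f_-=\tilde v(\mu)\Bigl(\frac{2y}J\Bigr)^{-i\nu(\mu)}e^{-2i\chi}f_0 .
\end{gathered}
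\end{equation}

Let $\xi$ be a complex variable and $z=\epsilon\xi/\sqrt J$. Functions of $z$ are expanded in formal power series in $\epsilon$, and statements about such series are understood coefficientwise. Let $\sigma_3={\rm diag}(1,-1)$, and let $\sigma_+$, $\sigma_-$ be the matrix units in the positions $12$ and $21$. With $\nu$, $\tilde u$, $\tilde v$ evaluated at $\mu$, set
$$
\Theta=-\frac{\xi^2}4\bigl(1-h(z)\bigr)+i\nu\ln\frac\xi{\sqrt J}+i\chi,
$$
$$
\begin{aligned}
H_0&=I-i\sqrt{2\pi}\,\tilde u\,\sigma_+,&H_1&=I+i\sqrt{2\pi}\,\tilde v\,e^{-\pi\nu}\sigma_-,\\
H_2&=I+i\sqrt{2\pi}\,\tilde u\,e^{2\pi\nu}\sigma_+,&H_3&=I-i\sqrt{2\pi}\,\tilde v\,e^{-3\pi\nu}\sigma_- .
\end{aligned}
$$
Since $\pi\tilde u\tilde v=-\sinh\pi\nu$, we have $H_0H_1H_2H_3=e^{-2\pi\nu\sigma_3}$. Define
$$
X=H_0\cdots H_{j-1}e^{-\Theta\sigma_3}\quad\text{for}\quad\tfrac\pi2(j-1)<\arg\xi<\tfrac\pi2j,\quad j=0,1,2,3,
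$$
the empty product being $I$. Orient the real axis to the right and the imaginary axis downwards. Then the boundary values of $X$ from the left $(+)$ and from the right $(-)$ satisfy
\begin{equation}\label{jump}
X_-^{-1}X_+=\begin{cases}I-i\sqrt{2\pi}\,f_+\sigma_+,&\xi\in\mathbb R,\\ I-i\sqrt{2\pi}\,f_-\sigma_-,&\xi\in i\mathbb R,\end{cases}
\qquad y=\tfrac12|\xi|^2 .
\end{equation}

The {\it formal Riemann-Hilbert problem\/} is to find $Y=\sum_{j\ge0}\epsilon^jY_j(\xi)$ such that $YX^{-1}$ is entire in $\xi$ and $Y\to I$ as $\xi\to\infty$. It deforms the parabolic cylinder model of A.~Its \cite{I}. Local parametrices with an exponent $\nu$ depending on the spectral parameter appear in \cite{Koz}. Here we also move the center of the model to the stationary point of a phase which includes $\nu(\mu)\ln4t$.

\begin{lemma}\label{L1}
The problem has a unique solution $Y=I+Y^{(1)}\xi^{-1}+\dots$. For $\epsilon^2=1/(4it)$ one has $J^{-1/2}Y^{(1)}_{12}=\sum_{m\ge0}A_m(s)t^{-m}$, where the $A_m$ are holomorphic in every admissible disc, and
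\begin{equation}\label{resum}
\sum_{n\ge0}\frac{F_n(\zeta)}{t^n}=e^{itS(s)}\sum_{m\ge0}\frac{A_m(s)}{t^m},\qquad A_0=u_0(\mu_0)J^{-\frac12-i\nu(\mu_0)} .
\end{equation}
\end{lemma}

\begin{proof}
Liouville's theorem gives $\det Y=1$ and the uniqueness.

Let $\kappa=i\nu(\mu_0)$, $\alpha_+=u_0(\mu_0)J^{-\kappa}$ and $\alpha_-=-iv_0(\mu_0)J^\kappa$, so that $\alpha_+\alpha_-=\kappa$. At $\epsilon=0$ the solution is the standard parabolic cylinder matrix $P$, see \cite{I,DIZ}. In the fourth quadrant,
$$
P=\begin{pmatrix}D_\kappa(\xi)&i\alpha_+e^{i\pi\kappa/2}D_{-\kappa-1}(i\xi)\\
\alpha_-D_{\kappa-1}(\xi)&e^{i\pi\kappa/2}D_{-\kappa}(i\xi)\end{pmatrix}\xi^{-\kappa\sigma_3}e^{\xi^2\sigma_3/4}.
$$
It is extended to the other quadrants by the jumps (\ref{jump}). By the connection formulae for $D_\kappa$, in all the quadrants
$P=I+(\alpha_+\sigma_++\alpha_-\sigma_-)\xi^{-1}+\OO(\xi^{-2})$.

Let $X_0=X|_{\epsilon=0}$. Put $\Pi=P$ for $|\xi|>1$ and $\Pi=PX_0^{-1}X$ for $|\xi|<1$, and look for $Y=\RR\Pi$. Let $\Sigma$ consist of the unit circle and the four coordinate rays outside it. We need $\RR_+=\RR_-(I+W)$ on $\Sigma$, where
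$$
I+W=(\Pi X^{-1})_-(\Pi X^{-1})_+^{-1},\qquad W=\sum_{j\ge1}\epsilon^jW_j .
$$
On the circle, this series converges for small $\epsilon$. On the real $(+)$ and the imaginary $(-)$ rays,
\begin{equation}\label{W}
W_j=-i\sqrt{2\pi}\,\bigl(\xi/\sqrt J\bigr)^j\,\bigl([z^j]f_\pm\bigr)\,P\sigma_\pm P^{-1}.
\end{equation}
The jump condition is solved by $\RR_0=I$ and
\begin{equation}\label{R}
\RR_j(\xi)=\frac1{2\pi i}\int_\Sigma\Bigl(W_j+\sum_{0<l<j}\RR_{l,-}W_{j-l}\Bigr)(\xi')\,\frac{d\xi'}{\xi'-\xi}.
\end{equation}

The coefficients of $\Pi X^{-1}$ continue analytically across the boundary of each component of $\mathbb C\setminus\Sigma$. Suppose that the $\RR_l$ with $l<j$ do so too. Then the $j$th coefficient of $\RR\Pi X^{-1}$ has no jumps and at most logarithmic singularities at the four junction points. It is therefore entire, and $\RR_j$ also continues analytically. By induction, $Y$ solves the problem.

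Each $[z^j]f_\pm$ is $e^{-y}y^{\pm\kappa}$ times a polynomial in $y$ and $\ln y$. Thus the densities in (\ref{R}) are analytic and have Gaussian decay in sectors about the rays. Consequently $Y_j$ is holomorphic in $(\lambda,s)$ and has a termwise differentiable asymptotic expansion in $\xi^{-1}$.

The matrix $\sigma_3X(-\xi,-\epsilon)\sigma_3$ has the same jumps as $X$, and differs from $X$ by a left factor holomorphic in $\mu$. Uniqueness gives $Y(\xi,\epsilon)=\sigma_3Y(-\xi,-\epsilon)\sigma_3$. Hence $A=J^{-1/2}Y^{(1)}_{12}$ and $B=iJ^{-1/2}Y^{(1)}_{21}$ are series in $\epsilon^2$, that is, in $t^{-1}$.

It remains to apply the dressing argument of \cite{ZS}. Let $\DD$ be $\DD_x$ or $\DD_t$, taken at fixed $\mu$. Then $\DD\xi$ is an affine function of $\xi$, and $\DD$ acts on formal Laurent series in $\epsilon$ with coefficients depending on $(\lambda,s,\xi)$. Put $\Phi=x^2/2t-\zeta\nu(\lambda)+tS$. By (\ref{phase}),
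$$
\Theta+\tfrac i2\Phi=-i(\mu x+\mu^2t)+i\nu(\mu)\ln z+i\chi-\tfrac i2\nu(\mu)(\zeta-\ln4it).
$$
The last term and the matrices $H_j$ are annihilated by $\DD$, while
$$
\DD\bigl(\nu(\mu)\ln z+\chi\bigr)=-\nu(\mu_0)\,\DD\mu_0/z=\OO(\xi^{-1}).
$$
Let $\tilde Y=e^{i\Phi\sigma_3/2}Ye^{-i\Phi\sigma_3/2}$ and $\Psi=\tilde Ye^{(\Theta+i\Phi/2)\sigma_3}$. Then $\DD\Psi\,\Psi^{-1}$ is entire in $\xi$, and at infinity it equals $-i\DD(\mu x+\mu^2t)\,\tilde Y\sigma_3\tilde Y^{-1}+\OO(\xi^{-1})$. Write
$$
\tilde Y\sigma_3\tilde Y^{-1}=\sigma_3+\frac{iQ}\mu+\frac{iV}{\mu^2}+\dots,\qquad
Q=2i\epsilon e^{i\Phi}A\,\sigma_+-2\epsilon e^{-i\Phi}B\,\sigma_- .
$$
The square of this series is $I$, so the diagonal part of $V$ is $-\frac i2\sigma_3Q^2$. Liouville's theorem yields
$$
\DD_x\Psi=(-i\mu\sigma_3+Q)\Psi,\qquad\DD_t\Psi=(-i\mu^2\sigma_3+\mu Q+V)\Psi .
$$
Compatibility shows that the off-diagonal part of $V$ is $\frac i2\sigma_3\DD_xQ$, and that
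$$
i\DD_tQ+\tfrac12\sigma_3\DD_x^2Q-\sigma_3Q^3=0 .
$$
Since $Q^2=-AB/t$, this is (\ref{NLS}) for $g_+=(4t)^{-1/2}e^{i\Phi}A$ and $g_-=(4t)^{-1/2}e^{-i\Phi}B$.

Finally, $S=\OO(s^2)$. After the substitution $s=-\zeta/t$, the expressions $e^{itS}A$ and $e^{-itS}B$ therefore become series in $t^{-1}$ with coefficients polynomial in $\zeta$ and leading terms $u_0$, $v_0$. Uniqueness of the formal solution gives (\ref{resum}).
\end{proof}

The idea of collecting the highest logarithms in a phase is already present in the amplitude-phase ansatz of \cite{SA}. Formula (\ref{resum}) sums that phase in closed form. For instance, the cubic term in (\ref{Sh}) shows that the constants in (\ref{KKresult}) are $p_{j,2j}=(-i\nu'^2\nu''/32)^j/j!$. In general, we obtain
\begin{equation}\label{sum}
u_{n,k}=(-1)^k\sum_mT_m,\qquad T_m=\frac{i^l}{l!}\,[s^k]\bigl(A_mS^l\bigr),\qquad l=m+k-n,
\end{equation}
where the sum runs over $m\ge0$ with $0\le l\le k/2$.

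The numbers (\ref{L}) have a representation of the same form. Indeed, $\sum L_{n,k}\zeta^kt^{-n}$ is the formal Gaussian integral $\sqrt{2it/\pi}\int e^{-2itw^2-i\zeta\Delta(w)}dw$. At fixed $\zeta$, both $\beta$ and $J-1$ are $\OO(t^{-1})$. The substitution $w=\beta+\epsilon\xi/\sqrt J$ thus reduces, in each order, to finitely many integrations by parts. It gives $L_{n,k}=(-1)^k\sum_mT^0_m$, where $T_m^0$ is defined as $T_m$ with $A_m$ replaced by
\begin{equation}\label{A0}
A_m^0=\frac1{\sqrt{\pi J}\,(2iJ)^m}\int_0^\infty y^{m-\frac12}\,[z^{2m}]f_0\,dy,\qquad A_0^0=J^{-1/2}.
\end{equation}

We show next that for large $m$ the nonlinear problem is described by the same integral with $f_+$ in place of $f_0$. The mechanism is that of E.~Bender's theorem on rapidly growing power series \cite{B}.

\begin{lemma}\label{L2}
Suppose that, for some $\rho,d>0$,
\begin{equation}\label{hyp}
\bigl|[z^j]f_\pm\bigr|\le C(j+y)^C\rho^{-j}e^{-dy},\qquad j\ge1,\quad y\ge\tfrac12,
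\end{equation}
and let ${\cal E}=2|J|\rho^2d$. Then $|A_m|\le C(m+1)^Cm!\,{\cal E}^{-m}$. Moreover, for every $\gamma>0$ there is $j_0$ such that, as $m\to\infty$,
\begin{equation}\label{Born}
A_m=\frac1{\sqrt{\pi J}\,(2iJ)^m}\int_{I_m}y^{m-\frac12}\,[z^{2m}]f_+\,dy
+\OO\Bigl(\frac{\Gamma(m+\frac12)}{{\cal E}^m}\Bigl(\frac{\Lambda_m}{\sqrt m}+m^{-\gamma}\Bigr)\Bigr).
\end{equation}
Here $I_m=\{y:|y\,d-m|\le\sqrt m\ln m\}$, and $\Lambda_m$ is the maximum of $\rho^je^{dy}|[z^j]f_\pm|$ over both signs, $y\in I_m$ and $2m-j_0\le j\le2m$.

The estimates are uniform when (\ref{hyp}) is uniform, $s$ stays in an admissible disc, $\rho$ and $d$ stay in a compact subset of $(0,\infty)$, and the data vary in a compact family. The same statements hold for $A_m^0$, with $f_0$ in place of $f_\pm$.
\end{lemma}

\begin{proof}
Put $\omega_j=\|W_j\|_{L^1(\Sigma)}+\|W_j\|_{L^\infty(\Sigma)}$ and $\Gamma_j=\Gamma(\frac{j+1}2)(4/{\cal E})^{j/2}$. The circle contributes $\OO(C^j)$ to $\omega_j$. Hence (\ref{W}) and (\ref{hyp}) give $\omega_j=\OO(\Gamma_j^*)$, where $\Gamma^*_j=j^{C_1}\Gamma_j$ for a fixed $C_1$.

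If $2m-j$ is bounded, the part of the rays with $y\notin I_m$ contributes $\OO(e^{-c\ln^2m}\Gamma_j)$, because $y^{j/2}e^{-dy}$ concentrates in $I_m$. Therefore
\begin{equation}\label{omega}
\omega_j\le C(\Lambda_m+m^{-\gamma})\Gamma_j,\qquad 2m-j_0\le j\le2m .
\end{equation}

Let $C_2$ be the norm of the Cauchy boundary operator in $L^2(\Sigma)$. By (\ref{R}), $\|\RR_{j,-}\|_{L^2}\le\Omega_j$, where
$$
\Omega_j=C_2\Bigl(\omega_j+\sum_{0<l<j}\Omega_l\,\omega_{j-l}\Bigr).
$$
The last sum also bounds the difference between $[\epsilon^j]Y^{(1)}$ and $-\frac1{2\pi i}\int_\Sigma W_j\,d\xi$.

By Stirling's formula, $\Gamma_l\Gamma_{j-l}\le C\binom jl^{-1/2}\Gamma_j$. Thus, for each fixed $l_0\ge1$,
\begin{equation}\label{conv}
\sum_{l=l_0}^{j-l_0}\Gamma^*_l\Gamma^*_{j-l}=\OO\bigl(j^{-l_0/2}\Gamma_j^*\bigr).
\end{equation}
The case $l_0=1$ and induction give $\Omega_j=\OO(\Gamma_j^*)$. The case $l_0=j_0$ then gives
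$$
\sum_{0<l<j}\Omega_l\,\omega_{j-l}\le C\sum_{0<l<j_0}(\omega_{j-l}+\Omega_{j-l})+Cj^{-j_0/2}\Gamma_j^* .
$$
Insert this inequality $j_0$ times into the definition of the $\Omega_{j-l}$ on the right. The $\Omega_{j-l}$ which remain have $l\ge j_0$ and are absorbed by the last term. Hence the inequality holds without the $\Omega_{j-l}$ on the right.

Now take $j=2m$ and $j_0\ge2(C_1+\gamma)$. By (\ref{omega}) and $\Gamma_{j-1}=\OO(j^{-1/2}\Gamma_j)$, the sum is $\OO\bigl((m^{-1/2}\Lambda_m+m^{-\gamma})\Gamma_{2m}\bigr)$. With the same error, we may restrict $\int_\Sigma W_{2m}\,d\xi$ to $y\in I_m$ and replace $P=I+\OO(m^{-1/2})$ there by $I$. Only the two real rays then contribute to the entry $12$. Multiplication by $J^{-1/2}(4i)^{-m}$ gives (\ref{Born}).

The bound on $|A_m|$ follows from $\Omega_j=\OO(\Gamma^*_j)$. The claims on $A_m^0$ follow directly from (\ref{A0}).
\end{proof}

In any admissible disc, (\ref{hyp}) holds with $d=\frac12$ and $\rho$ small, by Cauchy's inequality. Thus
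\begin{equation}\label{Gevrey}
|A_m(s)|+|A^0_m(s)|\le C^{m+1}m!\,.
\end{equation}

\section{Asymptotics of the coefficients}

We start at the edge $k=2n$ and move towards $k=0$.

\begin{prop}\label{P1}
Let $\nu'(\lambda)\nu''(\lambda)\ne0$. There is $\eta>0$ such that (\ref{upper}) holds uniformly for $0\le2n-k\le\eta n$, where $r$ is the root of (\ref{saddle}) near the origin.
\end{prop}

\begin{proof}
Put $j=2n-k$ and $l_0=n-j$. For $j=0$ we have $r=0$, and (\ref{sum}) gives $u_{n,2n}=u_0L_{n,2n}$.

Let $j\ge1$ and $s_0=4r/\Delta'(r)$. Then $|s_0|\asymp j/n$, $\beta(s_0)=r$ and $J(s_0)=1-r\Delta''(r)/\Delta'(r)$. Equation (\ref{saddle}) says that $l_0s_0S'(s_0)/S(s_0)=k$. On the circle $s=s_0e^{i\vartheta}$, $|\vartheta|\le\pi$, we therefore have
$$
S^{l_0}s^{-k}=S(s_0)^{l_0}s_0^{-k}e^{j\phi(\vartheta)},\qquad
\phi=\frac{\psi(s)-\psi(s_0)}{s_0\psi'(s_0)}-i\vartheta,\qquad\psi=\ln\frac S{s^2}.
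$$
Here $\phi(0)=\phi'(0)=0$. Since $\psi'(0)=\nu''/4\ne0$, the function $\phi$ tends to $e^{i\vartheta}-1-i\vartheta$ with all its derivatives as $\eta\to0$. For small $\eta$ it follows that $\Re\phi\le-c\vartheta^2$ and that, for all $j\ge1$,
$$
\Bigl|\int e^{j\phi}d\vartheta\Bigr|\ge cj^{-1/2},\qquad\int\vartheta\,e^{j\phi}d\vartheta=\OO(j^{-3/2}).
$$
For large $j$ this is Laplace's method. For bounded $j$ the lower bound follows by continuity from the limiting value $2\pi e^{-j}j^j/j!$.

Now $A_0(s)=A_0(s_0)+is_0A_0'(s_0)\vartheta+\OO(|s_0|\vartheta^2)$ and $|s_0|/j=\OO(1/n)$. Hence
$$
T_0=T_*\bigl(A_0(s_0)+\OO(n^{-1})\bigr),\qquad T_*=\frac{i^{l_0}}{l_0!}[s^k]S^{l_0}\ne0 .
$$
The other terms of (\ref{sum}) have $1\le m\le\eta n/2$. Integrating over the same circle and using (\ref{Gevrey}) and $(l_0+m)!\ge l_0!\,l_0^m$, we find
\begin{equation}\label{smallm}
|T_m|\le C(Cm/n)^m|T_*| .
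\end{equation}
For small $\eta$, these bounds add up to $\OO(|T_*|/n)$. The same argument applies to the $T_m^0$. Thus $u_{n,k}/L_{n,k}=A_0(s_0)/A^0_0(s_0)+\OO(n^{-1})$, which is (\ref{upper}).
\end{proof}

To leave this sector we need majorants. Let $M(w)=\sum_{j\ge1}M_jw^j$ converge for $|w|<R$, with
$$
M_j\ge|\nu^{(j)}(\lambda)|/j!,\qquad M_1,M_2,M_3>0 .
$$
The function $M'-wM''$ decreases on $[0,R)$. Let $w_c$ be its zero, or $w_c=R$ if it has none. A hat will mark the functions (\ref{phase}) built from $M$ in place of $\Delta$, at a positive value $\tau$ of $s$. Thus $\hat\beta(\tau)$ is the inverse of the increasing function $4w/M'(w)$, $0\le w<w_c$.

For such $\tau$ and $|s|\le\tau$, the map $w\mapsto s\Delta'(w)/4$ is a contraction of the disc $|w|\le\hat\beta$, with constant $1-\hat J<1$. So the disc $|s|\le\tau$ is admissible. In it,
$$
|\beta|\le\hat\beta,\qquad|J|\ge\hat J,\qquad|S|\le\hat S,
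$$
and the Taylor coefficients of $h$ are majorized by those of $\hat h$.

Fix $r\in(0,R)$. Put $\rho=r-\hat\beta$, $d=1-\hat h(\rho)$ and
\begin{equation}\label{E}
E(\tau)=2\hat J\rho^2d=\hat S+2r^2-\tau M(r).
\end{equation}
We have $E(0)=2r^2$, and $E'=M(\hat\beta)-M(r)<0$ as long as $\hat\beta<r$. Also $E\le0$ when $\hat\beta=\min(r,w_c)$, since then either $\rho=0$ or $\hat J=0$. Hence $E$ has a first zero $\tau_*$, and $\rho,d,\hat J>0$ for $\tau<\tau_*$.

Cauchy's inequality on $|z|=\rho$ gives (\ref{hyp}). By Lemma~\ref{L2}, uniformly for $\tau$ bounded away from $\tau_*$,
\begin{equation}\label{U}
|T_m|+|T_m^0|\le Cn^CU_m,\qquad U_m=\frac{m!\,\hat S^l}{l!\,E^m\tau^k}.
\end{equation}

Put $N=m+k=l+n\le2n$ and $\Xi=\hat S+2r^2=E+\tau M(r)$. Then $U_m$ is expressed through a quotient of two binomial probabilities:
\begin{equation}\label{binom}
U_m=K_{n,k}\,\frac{\binom Nn(2r^2/\Xi)^n(\hat S/\Xi)^l}{\binom Nm(E/\Xi)^m(\tau M(r)/\Xi)^k},\qquad
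K_{n,k}=\frac{n!}{k!}\,\frac{M(r)^k}{(2r^2)^n}.
\end{equation}
Given $\eta>0$ and $k\ge1$, we choose $\tau=\tau(m)\in(0,\tau_*)$ from the equation
\begin{equation}\label{tau}
\frac{E(\tau)}{\tau M(r)}=\max\Bigl(\frac mk,\eta\Bigr).
\end{equation}
Its left side decreases from $\infty$ to $0$.

If $m\ge\eta k$, the denominator in (\ref{binom}) is the largest probability of its distribution, so it is at least $1/(2n+1)$. If $m<\eta k$, it equals $\binom Nm\eta^m(1+\eta)^{-N}\ge e^{-2\eta n}$. The numerator is at most $1$. For $k=0$ we have $u_{n,0}=A_n(0)$, and Lemma~\ref{L2} applies with $\rho=r$, $d=1$. Since $\eta$ is arbitrary, we have proved the following.

\begin{prop}\label{P2}
For every $r\in(0,R)$ and $\eta>0$ there is $C$ such that
$$
|u_{n,k}|\le Ce^{\eta n}\,\frac{n!}{k!}\,\frac{M(r)^k}{(2r^2)^n}\qquad\text{for all }0\le k\le2n .
$$
\end{prop}

When $\Delta$ is its own majorant, the same estimates single out the terms which dominate (\ref{sum}).

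\begin{prop}\label{P3}
Let $\nu(\lambda)$ be real, and let $\nu^{(j)}(\lambda)\ge0$ for all $j\ge1$, with strict inequality for $j=1,2,3$. Take $M=\Delta$, and let $n,k\to\infty$ with $r\in(0,R)$ determined by (\ref{saddle}). Then (\ref{upper}) holds uniformly for $r$ in compact subsets of $(0,w_c)$, and (\ref{lower}) holds uniformly for $r$ in compact subsets of $(w_c,R)$.
\end{prop}

\begin{proof}
We use the saddle point formula for large powers \cite[Section VIII.8]{FS}. Let $f$ have nonnegative Taylor coefficients, two consecutive ones being positive. Let $f$ and $g$ be holomorphic near $|w|\le r$, and let $l\,rf'(r)/f(r)=j$. Then $|f(re^{i\vartheta})|\le f(r)e^{-c\vartheta^2}$ for $|\vartheta|\le\pi$, and locally uniformly in $r$,
\begin{equation}\label{powers}
[w^j](gf^l)=\frac{f(r)^l\,r^{-j}}{\sqrt{2\pi l\,(r\partial_r)^2\ln f(r)}}\bigl(g(r)+\OO(l^{-1})\bigr).
\end{equation}
This applies to $f=\Delta$ and gives
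\begin{equation}\label{LK}
|L_{n,k}|\asymp K_{n,k}/n .
\end{equation}
It also applies to $f=S$: iteration of (\ref{phase}) shows that $\beta$, and hence $S$, has nonnegative coefficients, and the two displayed in (\ref{Sh}) are positive.

Let $s_0=4r/\Delta'(r)=2r^2k/(n\Delta(r))$. By (\ref{tau}), the mean $2r^2N/\Xi$ of the distribution in the numerator of (\ref{binom}) is at most $ns_0/\tau(m)$, with equality for $m\ge\eta k$. By Hoeffding's inequality \cite{H}, a value at distance $\upsilon$ from the mean has probability at most $e^{-2\upsilon^2/N}$. So the numerator does not exceed
\begin{equation}\label{Hoef}
\exp\bigl(-n(1-s_0/\tau(m))^2\bigr)\qquad\text{if }m\ge\eta k\text{ or }\tau(m)\ge s_0 .
\end{equation}

{\it The case $r<w_c$.} Here $\beta(s_0)=r$ and $\tau_*=s_0$. For $m\ge\eta k$ we have $\tau(m)\le s_0-c$. By (\ref{U}) and (\ref{Hoef}), these terms are exponentially small relative to $K_{n,k}$.

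The disc $|s|\le s_0$ is admissible, and $l_0=k-n=kS(s_0)/(s_0S'(s_0))\asymp n$. With $T_*$ as before, (\ref{powers}) gives $T_0=T_*(A_0(s_0)+\OO(n^{-1}))$. For $1\le m<\eta k$, the Gaussian bound on $|S|$ and (\ref{Gevrey}) give (\ref{smallm}). Taking $\eta$ small, we conclude as in Proposition~\ref{P1}.

{\it The case $r>w_c$.} Now $\beta(s_0)=\beta_r<w_c$. The strictly convex function $s_0\Delta'(w)-4w$ vanishes at $\beta_r$ and at $r$, so it is negative between them. Its integral over this interval is $-E(s_0)$. Thus $E(s_0)>0$ and $s_0<\tau_*$. Put
$$
m_0=\frac{nE(s_0)}{2r^2},\qquad\theta=\frac{\ln n}{\sqrt n}.
$$
For small $\eta$ we have $\tau(m_0)=s_0$.

We first discard the terms far from $m_0$. For $m<\eta k$ we have $\tau(m)\ge s_0+c$, with $c$ independent of small $\eta$. Then (\ref{Hoef}) outweighs the factor $e^{2\eta n}$ once $\eta$ is small enough. For $m\ge\eta k$ and $|m-m_0|>n\theta$ we have $|1-s_0/\tau(m)|\ge c\theta$. Together, all these terms contribute $\OO(e^{-c\ln^2n}K_{n,k})$.

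Let $|m-m_0|\le n\theta$. Then $m\asymp l\asymp n$ and $\tau(m)=s_0+\OO(\theta)$. By Stirling's formula, the numerator in (\ref{binom}) is $\OO(n^{-1/2})$ and the denominator is $\asymp n^{-1/2}$. So $U_m=\OO(K_{n,k})$.

Write $T_m$ and $T_m^0$ as Cauchy integrals over $|s|=\tau(m)$. By the Gaussian bound on $|S|^l$, the part $|\arg s|>\theta$ contributes $\OO(e^{-c\ln^2n}U_m)$.

For $|\arg s|\le\theta$ and $y\in I_m$, write $[z^j]f_\pm$ and $[z^j]f_0$ as Cauchy integrals over $|z|=\rho$. On this circle $|f_0|\le e^{-dy}$. The coefficient $h'(0)$ lies within $\OO(\theta)$ of $\hat h'(0)>0$. Hence
$$
|f_0|\le\exp\bigl(-dy-cn(\arg z)^2\bigr)\qquad\text{for }|\arg z|\ge C\theta,
$$
and this part of the circle is negligible too. On the remaining arc,
$$
\beta=\beta_r+\OO(\theta),\qquad\mu=\lambda+r+\OO(\theta),\qquad
\frac{2y}J=2n\Bigl(1-\frac{\beta_r}r\Bigr)^2\bigl(1+\OO(\theta)\bigr).
$$
The last relation follows from $y=(m_0/d)(1+\OO(\theta))$ and (\ref{E}). Since $\nu(\lambda+r)$ is real, (\ref{f}) gives on this arc
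$$
f_+/f_0={\cal A}+\OO(\theta\ln n),\qquad{\cal A}=\OO(1),\qquad f_-/f_0=\OO(1).
$$
The arc has length $\OO(\theta)$, so $\Lambda_m=\OO(\theta)$. By (\ref{Born}),
$$
A_m-{\cal A}A_m^0=\OO\bigl(\theta^2\ln n\;\Gamma(m+\tfrac12)E^{-m}\bigr).
$$
Integration over $|\arg s|\le\theta$ yields $T_m-{\cal A}T_m^0=\OO(\theta^3n^{-1/2}\ln n\;K_{n,k})$. There are $\OO(n\theta)$ such terms. Therefore $u_{n,k}-{\cal A}L_{n,k}=\OO(n^{-3/2}\ln^5n\;K_{n,k})$, and (\ref{LK}) gives (\ref{lower}).
\end{proof}

In these formulae, $L_{n,k}$ may be evaluated by (\ref{powers}). If $r\Delta'(r)/\Delta(r)\to\infty$ as $r\to R$, they cover every direction $0<k/n<2$ except the one with $r=w_c$. For example, let $\nu(\lambda+w)=\nu(\lambda)e^w$ with $\nu(\lambda)>0$, and $u_0=-v_0=\sqrt\nu$. Then $w_c=1$, and the exceptional direction is $k/n=2(1-e^{-1})$.

\medskip
We turn to the edge $k=0$ and to solutions of the Cauchy problem. Let $g_-=-\bar g_+$, and let $q(x)=2g_+(x,0)$ be smooth, compactly supported and not identically zero. Consider the solution of
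$$
\partial_x\Psi=\begin{pmatrix}-i\mu&q\\\bar q&i\mu\end{pmatrix}\Psi
$$
which equals $(e^{-i\mu x},0)^T$ to the left of the support. To the right of it, this solution equals $(a(\mu)e^{-i\mu x},b(\mu)e^{i\mu x})^T$. Write $f^*(\mu)=\overline{f(\bar\mu)}$.

The functions $a$ and $b$ are entire of exponential type, and $aa^*-bb^*=1$. In the closed upper half-plane, $a$ has no zeros and tends to $1$ at infinity. The zeros of $a$ are the {\it resonances}. There is at least one, for otherwise Hadamard's theorem would give $a\equiv1$, whence $b\equiv0$ and $q\equiv0$.

By \cite{DZ}, the solution has the expansion (\ref{exp}). Its leading term is given by the Zakharov-Manakov formula \cite{ZM,DIZ}, which in our normalization reads
\begin{equation}\label{ZM}
\begin{gathered}
\nu=\frac1{2\pi}\ln aa^*,\qquad
u_0=\frac{e^{-i\pi/4}}{\sqrt{2\pi}}\,\Gamma(1+i\nu)\,\frac{b^*}{a^*}\,e^{\frac{\pi\nu}2+2i\varkappa},\qquad v_0=-u_0^*,\\
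\varkappa(\mu)=-\int_{-\infty}^\mu\ln(\mu-w)\,d\nu(w).
\end{gathered}
\end{equation}
We shall also need the function
$$
\delta(\mu)=\exp\Bigl(i\int_{-\infty}^\lambda\frac{\nu(w)\,dw}{w-\mu}\Bigr).
$$

Suppose that the resonance nearest to $\lambda$ is unique. Denote it by $\lambda+w_-$, denote its multiplicity by $p$, and put $w_+=\overline{w_-}$. Continue $\nu(\lambda+z)$ from real $z$ to the disc $|z|<|w_\pm|$. For $w=w_\pm$, define $\nu_w$ and $c_w$ by
\begin{equation}\label{local}
\begin{aligned}
\nu(\lambda+z)&=\frac p{2\pi}\ln\Bigl(1-\frac zw\Bigr)+\nu_w+\OO(z-w),\\
\frac{b^*}{a^*}(\lambda+z)&=c_w\Bigl(1-\frac zw\Bigr)^{-p_w}\bigl(1+\OO(z-w)\bigr),
\end{aligned}
\end{equation}
where $p_{w_+}=p$ and $p_{w_-}=0$. Here $c_w\ne0$, since $bb^*=-1$ at the zeros of $aa^*$. With principal logarithms, put
\begin{equation}\label{T}
\begin{gathered}
Z_n=\ln2n-2\ln w-\frac{i\pi}2,\qquad\alpha_n=p_w-\frac{ip}{2\pi}Z_n,\\
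\TT_n(w)=\frac{e^{-i\pi/4}}{\pi\sqrt2}\,c_w\,\delta(\lambda+w)^2\,\frac{\Gamma(n+\frac12)}{(2iw^2)^n}\,e^{i\nu_wZ_n}\,\frac{(2n)^{\alpha_n-1}}{\Gamma(\alpha_n)} .
\end{gathered}
\end{equation}
Stirling's formula for $\Gamma(\alpha_n)$ gives
\begin{equation}\label{size}
|\TT_n(w)|=\frac{\Gamma(n+\frac12)}{(2|w|^2)^n}\,n^{e_w}(\ln n)^{\OO(1)},\qquad e_w=p_w-1-\frac p\pi\arg w-\Im\nu_w .
\end{equation}

\begin{prop}\label{P4}
For all real $\lambda$ outside a set with no finite accumulation point, the nearest resonance is unique and $e_{w_+}\ne e_{w_-}$. For such $\lambda$, let $w$ be the one of $w_\pm$ with the larger $e_w$. Then, for some $\eta>0$,
\begin{equation}\label{un0}
u_{n,0}=\TT_n(w)\bigl(1+\OO(n^{-\eta})\bigr).
\end{equation}
For each fixed $C$, uniformly in $1\le k\le C\ln n$,
\begin{equation}\label{unk}
u_{n,k}=\TT_n(w)\,\frac{\ell_n^k}{k!}\Bigl(1+\OO\Bigl(\frac1{\ln n}\Bigr)\Bigr),\qquad
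\ell_n=\frac{ip}{2\pi}\ln\frac{2n}{\alpha_n}+i\bigl(\nu(\lambda)-\nu_w\bigr).
\end{equation}
The series (\ref{exp}) diverges for every $t>0$.
\end{prop}

\begin{proof}
When $\lambda$ ranges over a bounded interval, only finitely many resonances can be the nearest one. Two of them are equidistant from at most one real point.

Fix a resonance. By (\ref{local}), $e^{2\pi\nu_{w_+}}$ is a constant multiple of $w_+^p$, and $\nu_{w_-}=\overline{\nu_{w_+}}$. Hence
$$
e_{w_+}-e_{w_-}\equiv{\rm const}-\frac{3p}\pi\arg w_+\pmod2 .
$$
Since $\arg w_+\in(0,\pi)$ is strictly monotone in $\lambda$, this difference has finitely many zeros. The first claim follows.

Translations in $\zeta$ commute with $\DD_x$ and $\DD_t$. By uniqueness, $e^{-i\zeta\nu(\lambda)}F_n(\zeta)$ is thus the coefficient $u_{n,0}=A_n(0)$ for the data $u_0e^{-i\zeta\nu}$, $v_0e^{i\zeta\nu}$. We apply Lemma~\ref{L2} to these data, with $\zeta$ in a bounded subset of $\mathbb C$ and $s=0$. Then $J=1$, $h=0$ and $\mu=\lambda+z$.

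For $z>0$, integration by parts gives $\delta(\mu)=z^{i\nu(\mu)}e^{i\chi+i\varkappa(\mu)}$. As $\lambda$ is arbitrary in this identity, $\varkappa$ is real analytic, so the data are holomorphic near $\lambda$. The identity also continues $\varkappa$ off the real axis together with $\nu$. From (\ref{f}) and (\ref{ZM}),
\begin{equation}\label{fplus}
f_+=\frac{e^{-i\pi/4}}{\sqrt{2\pi}}\,\frac{b^*(\mu)}{a^*(\mu)}\,\delta(\mu)^2
\exp\Bigl(-y+i\nu(\mu)\bigl(\ln2y-\zeta-2\ln z-\tfrac{i\pi}2\bigr)\Bigr),
\end{equation}
and $f_-(z,y;\zeta)=-\overline{f_+(\bar z,y;\bar\zeta)}$.

Let $\rho=|w_\pm|$. The functions $f_\pm$ are holomorphic in a disc of radius larger than $\rho$, cut radially outwards from $w_\pm$. For $|z|<\rho$, the function $\Im\nu$ is bounded, so $|f_\pm|\le Cy^Ce^{-y}(\rho-|z|)^{-C}$. This gives (\ref{hyp}) with $d=1$.

Let $y\in I_n$ and $j=2n+\OO(1)$. For the moment, let $w$ be either of $w_\pm$. Put
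$$
Z=\ln2y-\zeta-2\ln w-\frac{i\pi}2,\qquad\alpha=p_w-\frac{ip}{2\pi}Z .
$$
For $1/j\le|1-z/w|\le Cn^{-1}\ln^2n$, formulae (\ref{local}) and (\ref{fplus}) give
\begin{equation}\label{model}
e^yf_+=\frac{e^{-i\pi/4}}{\sqrt{2\pi}}\,c_w\,\delta(\lambda+w)^2e^{i\nu_wZ}\Bigl(1-\frac zw\Bigr)^{-\alpha}\Bigl(1+\OO\Bigl(\frac{\ln^3n}n\Bigr)\Bigr).
\end{equation}

We compute $[z^j]f_+$ on a contour of Hankel type, cf.\ \cite[Chapter VI]{FS}. Since $|\Im\alpha|$ grows with $n$, its opening must be chosen with care. Fix a small $\eta'>0$. The contour follows the circle $|z|=\rho(1+n^{-1}\ln^2n)$, but bypasses each $w_\pm$ from the inside. Each detour consists of two segments $\arg(1-z/w)=\pm(\frac\pi2+\eta')$ joined by an arc $|1-z/w|=1/j$.

The outer arcs contribute $\OO(\rho^{-j}e^{-c\ln^2n})$ to $e^y[z^j]f_+$. On the segments $|z/w|\ge1+|1-z/w|\sin\eta'$, and on the whole detour
$$
|(1-z/w)^{-\alpha}|\le|1-z/w|^{-\Re\alpha}e^{(\frac\pi2+\eta')|\Im\alpha|},\qquad|\Im\alpha|=\frac p{2\pi}\ln n+\OO(1).
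$$
Consequently the integral of $|e^yf_+z^{-j-1}|$ over a detour is $\OO(\rho^{-j}n^{e_*+p\eta'/2\pi})$, where
$$
e_*=\max(e_{w_+},e_{w_-})+\frac p{2\pi}|\Im\zeta| .
$$
For small $\eta'$, the error term in (\ref{model}) therefore contributes $\OO(\rho^{-j}n^{e_*-1/2})$. Up to negligible outer arcs, the main term is evaluated by
$$
[z^j]\Bigl(1-\frac zw\Bigr)^{-\alpha}=\frac{\Gamma(j+\alpha)}{\Gamma(\alpha)\,j!\,w^j}=\frac{j^{\alpha-1}}{\Gamma(\alpha)\,w^j}\Bigl(1+\OO\Bigl(\frac{\ln^2n}n\Bigr)\Bigr).
$$

It follows, for both $f_+$ and $f_-$, that $\Lambda_n\le n^{e_*}(\ln n)^C$. Further, $Z=Z_n-\zeta+\OO(n^{-1/2}\ln n)$ on $I_n$. Replacing $Z$ by $Z_n-\zeta$ changes the main terms by a factor $1+\OO(n^{-1/2}\ln^2n)$. Let $\TT_n(w,\zeta)$ denote (\ref{T}) with $Z_n$ replaced by $Z_n-\zeta$, also inside $\alpha_n$. Then (\ref{Born}) yields
\begin{equation}\label{two}
e^{-i\zeta\nu(\lambda)}F_n(\zeta)=\TT_n(w_+,\zeta)+\TT_n(w_-,\zeta)+\OO\Bigl(\frac{\Gamma(n+\frac12)}{(2\rho^2)^n}\,n^{e_*-1/3}\Bigr).
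\end{equation}
Moreover, $|\TT_n(w_\pm,\zeta)|=|\TT_n(w_\pm)|\,n^{-p\Im\zeta/2\pi}(\ln n)^{\OO(1)}$.

Let $w$ again be the dominant point. At $\zeta=0$, formulae (\ref{two}) and (\ref{size}) give (\ref{un0}). At real $\zeta=\ln4t$, they show that $|F_n(\zeta)|t^{-n}\to\infty$, which proves the divergence.

Finally, $\Gamma(\alpha_n+\frac{ip\zeta}{2\pi})/\Gamma(\alpha_n)=\alpha_n^{ip\zeta/2\pi}(1+\OO(1/\ln n))$, and $|\ell_n|=\frac p{2\pi}\ln n+\OO(\ln\ln n)$. So for bounded $\zeta$ and some $\eta>0$, formula (\ref{two}) becomes
$$
F_n(\zeta)/\TT_n(w)=e^{\ell_n\zeta}\bigl(1+\OO(1/\ln n)\bigr)+\OO\bigl(n^{-\eta}e^{|\ell_n\zeta|}\bigr).
$$
Apply Cauchy's formula on the circle $|\zeta|=k/|\ell_n|$. The mean of $|e^{\ell_n\zeta}|$ over it is $\OO(e^k/\sqrt k)$. By Stirling's formula, the two error terms contribute $\ell_n^k/k!$ times $\OO(1/\ln n)$ and $\OO(n^{-\eta}\sqrt k)$, respectively. This is (\ref{unk}).
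\end{proof}

\section{Discussion}

The conjecture $u_{n,0}\sim c^n\Gamma(\frac n2+d)$ was put forward in \cite{KK} in connection with solutions for which $\nu$ is constant and the logarithms are absent. It does not hold in general for those either. Take a real constant $\nu$ and
$$
u_0(\lambda+z)=(1-z/w)^{-1},\qquad v_0(\lambda+z)=-\nu(1-z/w).
$$
At $s=0$ we have $[z^j]f_+=w^{-j}(2y)^{i\nu}e^{-y}/\Gamma(1+i\nu)$, while $[z^j]f_-=0$ for $j\ge2$. Lemma~\ref{L2} gives
$$
u_{n,0}=\frac{2^{i\nu}\,\Gamma(n+\frac12+i\nu)}{\sqrt\pi\,\Gamma(1+i\nu)\,(2iw^2)^n}\bigl(1+\OO(n^{-1/2})\bigr).
$$
In this example the conjectured law is restored if its index counts powers of $t^{-1/2}$ rather than of $t^{-1}$. For compactly supported initial data, even the amended law $c^n\Gamma(n+d)$ fails, because (\ref{T}) contains the factor $\exp(-\frac{ip}{2\pi}\ln^22n)$. This factor comes from the logarithmic singularity of $\nu$ at a resonance. Our results do not exclude the growth $\Gamma(\frac n2+d)$ for special entire data.

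In Propositions~\ref{P1} and \ref{P3}, the growth of $u_{n,k}$ is that of the Gaussian coefficients $L_{n,k}$, and the nonlinear coupling changes only the amplitude. The two forms (\ref{upper}) and (\ref{lower}) of the amplitude reflect the structure of the sum (\ref{sum}). For $r<w_c$ it is dominated by its first term. For $r>w_c$ it is dominated by terms with $m$ proportional to $n$, and the Stokes multiplier $u_0/\Gamma(1+i\nu)$ takes the place of $u_0$.

In three regimes we have only the bound of Proposition~\ref{P2}: the range $\ln n\ll k\ll n$, the intermediate directions for data without the positivity property, and the critical direction $r=w_c$. In the last one, two stationary points of $\varphi$ merge. We expect a transition described by the second Painlev\'e equation there, but we have not proved this.

\end{document}
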